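\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{\,\text{GeV}}
\newcommand{\fb}{\,\text{fb}}
\newcommand{\SM}{\text{SM}}
\newcommand{\BR}{\text{BR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gh}{\widehat\Gamma}
\newcommand{\Bs}{\mathcal{B}_*}

\begin{document}
\title{The maximal resonant triple-Higgs rate\\ in the two-real-singlet model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two additional scalars can enhance triple-Higgs production through the cascade $pp\to h_3\to h_2h_1\to h_1h_1h_1$. In the two-real-singlet model, the largest known rates come from benchmark planes and numerical scans. We derive from tree-level unitarity a closed-form upper bound on this rate in the narrow-width approximation. It holds for all mixing angles and vacuum expectation values, and for any number of $\mathbb{Z}_2$ singlets. For $M_3\le3.39\,M_2$ an explicit benchmark plane saturates the bound at small mixing. At the ten standard mass points the new plane reaches 88--90\% of the bound. It raises the $hhh$ rate of the benchmark plane BP3 by factors of 1.65--2.2 and lowers the resonant $ZZ$, $WW$ and $hh$ rates. It also nearly doubles the rate of the two best points of a scan with stricter perturbativity requirements. Finally, we show that any resonant $hhh$ signal implies a minimal $h_3\to ZZ$ rate.
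\end{abstract}

\section{Introduction}

The scalar $h$ found at the LHC \cite{ATLAS12,CMS12} behaves much like the Higgs boson of the Standard Model (SM), but its potential is largely unmeasured. Final states with three Higgs bosons are very rare in the SM and can be greatly enhanced by further scalars. Both LHC collaborations now search for them \cite{ATLAShhh,CMShhh}, so it is useful to know how large a signal a consistent model can give.

The reference model for resonant $hhh$ production is the two-real-singlet model (TRSM) \cite{RSW}. For ten points in its benchmark plane BP3, refs.~\cite{PRT,source} found leading-order cross sections of 32--51\,fb at 14\,TeV, with significances of 2.9--5.2 for $300\fb^{-1}$. They also found that $ZZ$ searches at the HL-LHC cover almost all of this plane, and regarded the two channels as complementary.

In this work we treat the maximisation over the full parameter space analytically. We obtain {\sl (a)} an upper bound on the resonant $hhh$ rate, eq.~(\ref{eq:ceiling}); {\sl (b)} a benchmark plane that attains it at small mixing, which gives the maximal rate, eq.~(\ref{eq:max}); and {\sl (c)} inequalities that tie the $hhh$ rate to the $ZZ$ and $hh$ rates, eqs.~(\ref{eq:zz1}) and (\ref{eq:zz2}).

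Section \ref{sec:model} introduces the model and reviews earlier work. The bound is derived in section \ref{sec:bound}. Section \ref{sec:bench} contains the new plane and the comparison with other benchmarks and channels, and section \ref{sec:concl} our conclusions.

\section{Two-real-singlet extension}\label{sec:model}
\subsection{The model}

We allow for $n\ge2$ real singlets $S_j$, each odd under its own $\mathbb{Z}_2$. The TRSM is the case $n=2$, with $S_1=S$ and $S_2=X$. The potential is
\begin{equation}
V=\mu_\Phi^2\Phi^\dagger\Phi+\lambda_\Phi(\Phi^\dagger\Phi)^2
+\sum_j\left(\mu_j^2S_j^2+\lambda_jS_j^4+\lambda_{\Phi j}\Phi^\dagger\Phi S_j^2\right)
+\sum_{j<k}\lambda_{jk}S_j^2S_k^2 .
\end{equation}
We write $\Phi^\dagger\Phi=\rho_0^2/2$ and $S_j=\rho_j/\sqrt2$. All fields have non-zero vacuum expectation values (vevs), $\rho_j=v_j+\phi_j$, with $v_0=v=246\GeV$. The mass eigenstates are $h_a=\sum_{j\ge0}R_{aj}\phi_j$ with $R$ orthogonal, and the squared-mass matrix is $m_{jk}=\sum_aM_a^2R_{aj}R_{ak}$. Up to a constant,
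\begin{equation}\label{eq:pot}
V=\frac18\sum_{j,k\ge0}\frac{m_{jk}}{v_jv_k}\,(\rho_j^2-v_j^2)(\rho_k^2-v_k^2).
\end{equation}
For positive $M_a^2$ the potential is therefore bounded from below, and the vacuum is a global minimum. Expanding eq.~(\ref{eq:pot}) gives the known cubic couplings \cite{RSW}
\begin{equation}\label{eq:T}
\frac{\partial^3V}{\partial h_a\partial h_b\partial h_c}=(M_a^2+M_b^2+M_c^2)\,T_{abc},\qquad
T_{abc}=\sum_{j\ge0}\frac{R_{aj}R_{bj}R_{cj}}{v_j}.
\end{equation}
The couplings of $h_a$ to SM particles are rescaled by $\kappa_a=R_{a0}$.

We identify the lightest state $h_1$ with $h$, set $M_1=125.09\GeV$, and define
\begin{equation}
\eps^2=1-\kappa_1^2=\sum_{j\ge1}R_{1j}^2\ \ge\ \kappa_2^2+\kappa_3^2 ,
\end{equation}
with equality in the TRSM. The signal strength of $h$ is $1-\eps^2$. We study
\begin{equation}\label{eq:chain}
pp\to h_3\to h_2h_1\to h_1h_1h_1,\qquad M_2>2M_1,\quad M_3>M_1+M_2 .
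\end{equation}
For $n>2$, the states $h_2$ and $h_3$ are any two eigenstates that satisfy these conditions.

As in \cite{RSW}, we use tree-level scalar couplings, two-body scalar decays and the narrow-width approximation. Let $\sigma_\SM(M)$ and $\Gamma_\SM(M)$ be the cross section and width of a SM-like Higgs boson of mass $M$. Then $\Gamma(h_a\to\SM)=\kappa_a^2\Gamma_\SM(M_a)$, and the rate of (\ref{eq:chain}) is $\mu_{hhh}\,\sigma_\SM(M_3)$ with
\begin{equation}
\mu_{hhh}=\mu_{12}\,\BR(h_2\to h_1h_1),\qquad \mu_{12}=\kappa_3^2\,\BR(h_3\to h_1h_2).
\end{equation}
The collider energy and the QCD corrections to production enter only through $\sigma_\SM$. The scalar widths are
\begin{align}
\Gamma_{3\to12}&=C\,T_{123}^2, &
C&=\frac{(M_1^2+M_2^2+M_3^2)^2}{16\pi M_3}\,\beta,\label{eq:w12}\\
\Gamma_{a\to11}&=\Gamma_0(M_a)\,(vT_{11a})^2, &
\Gamma_0(M)&=\frac{(M^2+2M_1^2)^2}{32\pi v^2M}\sqrt{1-\frac{4M_1^2}{M^2}},\label{eq:w11}
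\end{align}
where $\beta^2=[1-(M_1+M_2)^2/M_3^2]\,[1-(M_2-M_1)^2/M_3^2]$. Without an argument, $\Gamma_\SM$ and $\Gamma_0$ are evaluated at $M_3$.

\subsection{Perturbative unitarity}

Consider high-energy scattering among the two-particle states that are invariant under all symmetries, namely the $\Phi^\dagger\Phi$ state and the pairs $\phi_j\phi_j$. The matrix of $s$-wave amplitudes is $-U/(32\pi)$, where for $j,k\ge1$ and $j\ne k$
\begin{equation}\label{eq:U}
\begin{aligned}
U_{00}&=12\lambda_\Phi=\frac{6m_{00}}{v^2},&\qquad U_{0j}&=2\lambda_{\Phi j}=\frac{2m_{0j}}{vv_j},\\
U_{jj}&=6\lambda_j=\frac{3m_{jj}}{v_j^2},& U_{jk}&=\lambda_{jk}=\frac{m_{jk}}{v_jv_k}.
\end{aligned}
\end{equation}
For $n=2$, the characteristic polynomial of $U$ is eq.~(33) of \cite{RSW}. We call a parameter point \emph{allowed} if no eigenvalue of $U$ exceeds a fixed $\Lambda\le16\pi$. The usual criterion is $\Lambda=16\pi$, and smaller values impose stricter perturbativity.

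The other unitarity conditions of \cite{RSW} bound $|\lambda_\Phi|$ by $4\pi$ and the mixed quartic couplings by $8\pi$. They hold automatically at allowed points. Indeed, $v_jv_kU_{jk}=(EmE)_{jk}+2\delta_{jk}m_{jj}$ with $E=\mathrm{diag}(2,1,\dots,1)$, so $U$ is positive definite. Its diagonal entries are then at most $\Lambda$, and its off-diagonal entries at most $\Lambda/2$ in modulus.

\subsection{Current status}

Karkout et al.\ \cite{Karkout} pointed out that BP3 has very large quartic couplings. They scanned 530\,000 random points under stricter conditions and found 140 with an $hhh$ rate above 100 times the SM value. They also expanded the amplitude for small mixing and optimised one angle with the other parameters fixed. The factorised description of the cascade was examined in \cite{PT}, and the ATLAS search was reinterpreted in \cite{recast}. A tool for maximising TRSM rates numerically is presented in \cite{TRSMScans}. The recent benchmark collection \cite{Bahl} quotes $hhh$ rates of up to about 97\,fb at 13\,TeV after current constraints.

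Such searches bound the maximal rate from below. We are not aware of an earlier analytic upper bound, other than the trivial $\mu_{hhh}\le\eps^2$.

Related ideas have appeared in other models. An intermediate scalar without doublet admixture was used in the complex singlet model in \cite{DS,LLS}. Roy and Wagner \cite{RW} make the $hh$ decay of such a state dominant with a dimension-five operator, and produce the parent through a vector-like quark loop. Correlations of resonant $hh$ and $hhh$ rates with $VV$ rates were studied for two Higgs doublets in \cite{corr}.

\section{An upper bound on $hhh$ production}\label{sec:bound}
\subsection{The $h_1h_2h_3$ coupling}

Define
\begin{equation}\label{eq:K}
K=\min\left\{4M_3^2+2M_2^2,\ \ 3M_3^2+\tfrac{27}{2}M_2^2\right\}.
\end{equation}
The first entry applies for $M_3^2\le\frac{23}{2}M_2^2$. This range contains every mass pair in (\ref{eq:chain}) with $M_3\le848\GeV$. We show that \emph{every allowed point satisfies}
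\begin{equation}\label{eq:Tbound}
|T_{123}|\le\eps\sqrt{\frac{\Lambda}{K}}+\frac{|\kappa_1\kappa_2\kappa_3|}{v}.
\end{equation}
No expansion in the mixing is made.

In this subsection, sums run over singlet indices. Put $A=M_2^2$, $B=M_3^2$, $a_j=R_{2j}^2$ and $b_j=R_{3j}^2$. Equation (\ref{eq:T}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CS}
\left(T_{123}-\frac{\kappa_1\kappa_2\kappa_3}{v}\right)^2\le\eps^2\sum_j\frac{a_jb_j}{v_j^2}.
\end{equation}
The singlet block of $U$ has no eigenvalue above $\Lambda$. Hence, for all real $z_j$,
\[
\sum_{j,k}m_{jk}z_jz_k+2\sum_jm_{jj}z_j^2\le\Lambda\sum_jv_j^2z_j^2 .
\]
The first sum is at least $B(\sum_jR_{3j}z_j)^2$, and $m_{jj}\ge Aa_j+Bb_j$. It follows that
\[
B\Big(\sum_jR_{3j}z_j\Big)^2\le\sum_jD_jz_j^2,\qquad D_j\equiv\Lambda v_j^2-2Aa_j-2Bb_j\ge m_{jj}>0 .
\]
The choice $z_j=R_{3j}/D_j$ shows that the numbers $u_j=Bb_j/D_j$ sum to at most one. Indices with $a_jb_j=0$ do not contribute to eq.~(\ref{eq:CS}), and we drop them. For the others,
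\begin{equation}
\frac{a_jb_j}{v_j^2}=\Lambda f(a_j,b_j,u_j),\qquad
f(a,b,u)=\left(\frac{2A}{b}+\frac{2B}{a}+\frac{B}{au}\right)^{-1}.
\end{equation}
Including the orthogonality of $R$, the positive numbers $a_j,b_j,u_j$ obey
\begin{equation}\label{eq:cons}
\sum_ja_j\le1,\qquad\sum_jb_j\le1,\qquad\sum_ju_j\le1,\qquad a_j+b_j\le1 .
\end{equation}
It remains to prove that (\ref{eq:cons}) implies $F\equiv\sum_jf(a_j,b_j,u_j)\le1/K$.

We use Milne's inequality \cite{Milne}: for positive $x_j$ and $y_j$,
\begin{equation}\label{eq:Milne}
\Big[\sum_j\big(x_j^{-1}+y_j^{-1}\big)^{-1}\Big]^{-1}\ge\frac1{\sum_jx_j}+\frac1{\sum_jy_j},
\end{equation}
with equality if $x_j/y_j$ does not depend on $j$. Applying it twice gives, for any set of positive triples,
\begin{equation}\label{eq:par}
\frac{1}{\sum_jf(a_j,b_j,u_j)}\ge\frac{2A}{\sum_jb_j}+\frac{2B}{\sum_ja_j}+\frac{B}{\sum_ja_ju_j}.
\end{equation}
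In the first two steps we assume $B\le\frac{23}{2}A$, so that $K=2A+4B\le48A$.

\paragraph{Step 1: reduction to two singlets.}
If all $a_j\le\frac12$, then $\sum_ja_ju_j\le\frac12$ and eq.~(\ref{eq:par}) gives $1/F\ge K$. Otherwise, relabel so that $a\equiv a_1>\frac12$. Put $u=u_1$, $\bar a=1-a$ and $\bar u=1-u$. We have $0<b_1\le\bar a$, and by continuity we may assume $u<1$. Equation (\ref{eq:par}), applied to the terms with $j\ge2$, gives
\[
F\le G(b_1),\qquad G(b)\equiv f(a,b,u)+f(\bar a,1-b,\bar u).
\]
If $u\le\frac12$, then $au+\bar a\bar u\le\frac12$. Equation (\ref{eq:par}) for the two terms of $G$ then gives $G\le1/K$.

Let now $u>\frac12$. We can write
\[
G(b)=\Big(\frac{2A}{b}+\frac1{g_1}\Big)^{-1}+\Big(\frac{2A}{1-b}+\frac1{g_2}\Big)^{-1},\qquad
g_1=\frac{au}{B(1+2u)}>g_2=\frac{\bar a\bar u}{B(1+2\bar u)}.
\]
This function is concave. By the equality case of (\ref{eq:Milne}), its maximum lies at $b=g_1/(g_1+g_2)>\frac12$. Since $b_1\le\bar a<\frac12$, we obtain $F\le G(\bar a)$.

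\paragraph{Step 2: the two-singlet inequality.}
With $p=a\bar a$ we have $G(\bar a)=p\,(1/P+1/Q)$, where
\[
P=P_0+\frac{B\bar a\bar u}{u},\quad Q=Q_0+\frac{Bau}{\bar u},\quad
P_0=2Aa+3B\bar a,\quad Q_0=2A\bar a+3Ba .
\]
The claim $G(\bar a)\le1/K$ is equivalent to
\begin{equation}\label{eq:PQ}
(P-Kp)(Q-Kp)\ge K^2p^2 .
\end{equation}
By Cauchy--Schwarz, $P_0/p$ and $Q_0/p$ are both at least $(\sqrt{2A}+\sqrt{3B})^2$. This is at least $K$, because $B\le24A$. Thus $P_0-Kp$ and $Q_0-Kp$ are non-negative, and a second use of Cauchy--Schwarz gives
\begin{equation}\label{eq:CS2}
\sqrt{(P-Kp)(Q-Kp)}\ge\sqrt{(P_0-Kp)(Q_0-Kp)}+B\sqrt p .
\end{equation}
Set $q=2\sqrt p\le1$. From $P_0+Q_0=K-B$ and $P_0Q_0=6AB(1-q^2)+p(K-B)^2$ we find
\[
(P_0-Kp)(Q_0-Kp)-(Kp-B\sqrt p)^2=B(1-q)\left[6A(1+q)-\tfrac14Kq^2\right].
\]
The square bracket is non-negative, since $1+q\ge2q^2$ and $K\le48A$. The right-hand side of (\ref{eq:CS2}) is therefore at least $|Kp-B\sqrt p|+B\sqrt p\ge Kp$. This proves eq.~(\ref{eq:PQ}).

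\paragraph{Step 3: large mass ratios.}
Let $A<A_0\equiv2B/23$ and $t=A/A_0$. Indicating the value of $A$ by a subscript, we have $1/f_A=t/f_{A_0}+(1-t)/f_0$. Steps 1 and 2 give $1/F_{A_0}\ge96B/23$, and $f_0\le a/(3B)$ gives $1/F_0\ge3B$. By eq.~(\ref{eq:Milne}),
\[
\frac1{F_A}\ge\frac{96}{23}Bt+3B(1-t)=3B+\frac{27}{2}A=K .
\]
This completes the proof of eq.~(\ref{eq:Tbound}).

\subsection{The cascade rate}

Two quantities that depend only on the masses and on $\Lambda$ control the rate:
\begin{equation}\label{eq:Ghat}
\Gh=\frac{C\Lambda}{K}=\frac{\Lambda}{16\pi}\,\frac{(M_1^2+M_2^2+M_3^2)^2\,\beta}{M_3K},\qquad
\Bs=\frac{\Gh}{\Gh+\Gamma_\SM+\Gamma_0}.
\end{equation}
Finite mixing enters through
\begin{equation}
\begin{gathered}
\xi=\frac{\eps}{v}\sqrt{\frac K\Lambda},\qquad
\Gamma_c=\Gamma_\SM+\Gamma_0\left(1-\eps^2-\frac{\eps v}{M_3}\sqrt{\frac{\Lambda}{3\Bs}}\right)_{\!+}^{2},\\
\eta=\max\left\{1-\xi^2\,\Gamma_c/\Gh,\ \ (1+\xi/2)^{-2}\right\},
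\end{gathered}
\end{equation}
where $x_+=\max\{x,0\}$. Our main result is that \emph{every allowed point, for any number of singlets, satisfies}
\begin{equation}\label{eq:ceiling}
\boxed{\ \mu_{hhh}\le\mu_{12}\le\eps^2\,\mathcal{B}_{\max},\qquad
\mathcal{B}_{\max}=\frac{\Gh}{\Gh+\eta\,\Gamma_c}=\Bs+O(\eps).\ }
\end{equation}

For the proof we may assume $\mu_{12}>0$. Put $y=|\kappa_3|/\eps$ and $z=\sqrt{1-y^2}$. Since $|\kappa_2|\le\eps z$, eq.~(\ref{eq:Tbound}) gives
\begin{equation}\label{eq:Gbound}
\Gamma_{3\to12}\le\eps^2\,\Gh\,(1+\xi yz)^2\le\eps^2\,\Gh\,(1+\xi/2)^2 .
\end{equation}
We have $\mathcal{B}_{\max}\ge\Bs$, because $\eta\le1$ and $\Gamma_c\le\Gamma_\SM+\Gamma_0$. If $y^2\le\Bs$, the claim thus follows from $\mu_{12}\le\kappa_3^2=\eps^2y^2$.

Suppose $y^2>\Bs$. The condition $U_{jj}\le\Lambda$ implies $3M_3^2R_{3j}^2\le\Lambda v_j^2$ for each singlet, so that
\[
|vT_{113}-\kappa_1^2\kappa_3|\le v\sum_{j\ge1}R_{1j}^2\left|\frac{R_{3j}}{v_j}\right|\le\frac{\eps^2v}{M_3}\sqrt{\frac\Lambda3}.
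\]
With $|\kappa_3|>\eps\sqrt{\Bs}$, this gives $\kappa_3^2\Gamma_\SM+\Gamma_{3\to11}\ge\kappa_3^2\Gamma_c$. Further decay modes only increase the total width of $h_3$. Writing $g=\Gamma_c/\Gh$, we obtain
\begin{equation}\label{eq:inv}
\frac{\eps^2}{\mu_{12}}\ge\frac1{y^2}+\frac{g}{(1+\xi yz)^2}.
\end{equation}
The right-hand side is at least $1+g(1+\xi/2)^{-2}$. Using $1/y^2\ge1+z^2$ and $(1+x)^{-2}\ge1-2x$, it is also at least
\[
1+z^2+g(1-2\xi z)\ge1+g-g^2\xi^2 .
\]
Hence $\eps^2/\mu_{12}\ge1+\eta g$, which is eq.~(\ref{eq:ceiling}).

\section{Phenomenology and a new benchmark plane}\label{sec:bench}
\subsection{The plane BP3$^*$}

We now return to the TRSM. With $c=\sqrt{1-\eps^2}$, we define BP3$^*$ by
\begin{equation}\label{eq:BP}
R=\begin{pmatrix}c&\eps/\sqrt2&-\eps/\sqrt2\\0&1/\sqrt2&1/\sqrt2\\\eps&-c/\sqrt2&c/\sqrt2\end{pmatrix},
\qquad v_S=v_X=w .
\end{equation}
In the parametrisation of \cite{RSW,source}, this corresponds to $\tan\theta_{hS}=-\eps/(\sqrt2c)$, $\sin\theta_{hX}=\eps/\sqrt2$ and $\tan\theta_{SX}=-1/c$. Equation (\ref{eq:T}) gives
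\begin{equation}\label{eq:BPT}
T_{123}=-\frac{\eps c}{\sqrt2w},\qquad T_{112}=\frac{\eps^2}{\sqrt2w},\qquad
T_{113}=\frac{\eps c^2}{v},\qquad T_{223}=0 .
\end{equation}
Since $\kappa_2=0$ and $T_{112}\ne0$, the state $h_2$ is not singly produced and has $\BR(h_2\to h_1h_1)=1$. The decay $h_3\to h_2h_2$ is absent for all masses.

To fix $w$, define
\[
m_0=c^2M_1^2+\eps^2M_3^2,\qquad m_s=\eps^2M_1^2+c^2M_3^2,\qquad m_x=\eps c\,(M_3^2-M_1^2).
\]
The vector $(0,1,1)$ is an eigenvector of $U$ with eigenvalue $(m_s+2M_2^2)/w^2$. In the basis $(1,0,0)$, $(0,-1,1)/\sqrt2$, the remaining block is
\[
\begin{pmatrix}6m_0/v^2&2m_x/(vw)\\2m_x/(vw)&(2m_s+M_2^2)/w^2\end{pmatrix}.
\]
For $\Lambda v^2>6m_0$, the smallest allowed vev is therefore given by
\begin{equation}\label{eq:w}
\Lambda w^2=\max\left\{2m_s+M_2^2+\frac{4m_x^2}{\Lambda v^2-6m_0},\ \ m_s+2M_2^2\right\}.
\end{equation}
We adopt this value, so that $w$ varies over the $(M_2,M_3)$ plane. The rate is
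\begin{equation}\label{eq:BPrate}
\mu_{hhh}=\eps^2\,\frac{c^2C/(2w^2)}{c^2C/(2w^2)+\Gamma_\SM+c^4\Gamma_0}.
\end{equation}

At small mixing, $2\Lambda w^2=4M_3^2+2M_2^2+O(\eps^2)$. For $M_3^2\le\frac{23}2M_2^2$, eq.~(\ref{eq:BPrate}) then equals $\eps^2[\Bs+O(\eps^2)]$. Together with eq.~(\ref{eq:ceiling}), this determines the supremum over all allowed points at fixed masses, $\eps$ and $\Lambda>6M_1^2/v^2$:
\begin{equation}\label{eq:max}
\boxed{\ \sup\sigma_{hhh}=(1-\kappa_1^2)\,\sigma_\SM(M_3)
\left[\frac{\Gh}{\Gh+\Gamma_\SM+\Gamma_0}+O(\eps)\right],\qquad M_3^2\le\tfrac{23}{2}M_2^2 .\ }
\end{equation}
Decoupled singlets can be added to BP3$^*$, so eq.~(\ref{eq:max}) holds for every $n\ge2$. At this order, extra singlets cannot increase the rate of a given cascade. At finite $\eps$, eqs.~(\ref{eq:BPrate}) and (\ref{eq:ceiling}) enclose the supremum from below and above.

No symmetry protects the condition $\kappa_2=0$, but it need not hold precisely. Rotating the last two rows of $R$ by an angle $\delta$ gives $\kappa_2=\eps\sin\delta$ and $vT_{112}=c^2\kappa_2+\eps^2v\cos\delta/(\sqrt2w)$. For $(M_2,M_3)=(280,455)\GeV$, $\eps=0.239$ and $\Lambda=16\pi$, the branching ratio of $h_2\to h_1h_1$ stays at about 0.9 or above for $|\kappa_2|\le0.02$.

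\subsection{Comparison with existing benchmarks}

The new numbers below are evaluations of the closed formulae above. No events were generated. For $\Gamma_\SM$ we use the tree-level expression
\[
\Gamma_\SM(M)=\frac{M^3}{16\pi v^2}\left[\varphi(x_W)+\tfrac12\varphi(x_Z)\right]
+\frac{3M_t^2M}{8\pi v^2}(1-x_t)_+^{3/2},
\]
with $\varphi(x)=\sqrt{1-x}\,(1-x+\frac34x^2)$, $x_i=4M_i^2/M^2$ and $M_{W,Z,t}=80.4,\ 91.2,\ 173\GeV$.

BP3 has $(\theta_{hS},\theta_{hX},\theta_{SX})=(-0.129,0.226,-0.899)$ and $(v_S,v_X)=(140,100)\GeV$. This gives
\[
\kappa_2=0.094,\quad\kappa_3=0.239,\quad vT_{123}=-0.340,\quad vT_{113}=0.277,\quad vT_{112}=0.200 .
\]
We compare it with BP3$^*$ at the same $\kappa_3$ and under the same unitarity criterion, that is, for $\eps=0.239$ and $\Lambda=16\pi$. The angles are then $(-0.172,0.170,-0.800)$. Table \ref{tab:bp3} shows the result for the ten mass points of \cite{PRT,source}.

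\begin{table}[htb]
\centering\small
\begin{tabular}{c|c|ccc|cc|cc}
$(M_2,M_3)$&$w$&\multicolumn{2}{c}{$\mu_{hhh}/\kappa_3^2$}&&\multicolumn{2}{c|}{BP3$^*$/BP3}&\multicolumn{2}{c}{sig., $300\fb^{-1}$}\\
{[GeV]}&[GeV]&BP3&BP3$^*$&$\mathcal{B}_{\max}$&$hhh$&$ZZ$&BP3&rescaled\\\hline
(255, 504)&104.7&0.270&0.586&0.649&2.17&0.92&2.92&6.3\\
(263, 455)&96.1&0.305&0.610&0.677&2.00&0.84&4.78&9.6\\
(287, 502)&105.9&0.337&0.567&0.633&1.68&0.94&4.01&6.8\\
(290, 454)&97.5&0.304&0.561&0.634&1.85&0.87&5.02&9.3\\
(320, 503)&108.0&0.319&0.527&0.597&1.65&0.97&3.76&6.2\\
(264, 504)&105.1&0.318&0.582&0.646&1.83&0.93&3.56&6.5\\
(280, 455)&97.1&0.314&0.584&0.654&1.86&0.86&5.18&9.6\\
(300, 475)&101.8&0.316&0.553&0.624&1.75&0.91&4.64&8.1\\
(310, 500)&106.9&0.326&0.542&0.611&1.66&0.95&4.09&6.8\\
(280, 500)&105.2&0.335&0.574&0.639&1.71&0.93&4.00&6.8
\end{tabular}
\caption{BP3 compared with BP3$^*$. The vev $w$ is rounded upwards, and $\mathcal{B}_{\max}$ is the bound (\ref{eq:ceiling}) for $\eps=0.239$. The $ZZ$ ratio applies to every decay of $h_3$ into gauge bosons or fermions. The BP3 significances are from \cite{source}. The last column multiplies them by the $hhh$ ratio and is an estimate.}
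\label{tab:bp3}
\end{table}

The $hhh$ rate rises by a factor of 1.65--2.17 and reaches 88--90\% of the bound. No allowed point with the same masses and $\kappa_1$ can exceed BP3$^*$ by more than 14\%.

The conventional signals all become weaker. The signal strength of $h$ moves from 0.934 to 0.943, and single $h_2$ production vanishes. The rates for $h_3\to\SM$ fall by 3--16\%, and those for $h_3\to hh$ by 36--44\%. Any limit on one of these rates that a BP3 point satisfies is thus also satisfied by its BP3$^*$ counterpart. The width of $h_3$ stays below 2.4\% of its mass.

The last column of the table assumes that the significance is linear in the signal rate and that the efficiencies depend only on the masses. Under these assumptions, all ten points exceed $6\sigma$ at $300\fb^{-1}$ in the analysis of \cite{PRT}, whereas two exceed $5\sigma$ in BP3.

The gain does not require couplings at the unitarity limit. Table \ref{tab:scan} shows the two points with the largest rates in \cite{Karkout}, for which that work finds 306 and 302 times the SM cross section. For each of them we choose $\Lambda$ no larger than the top eigenvalue of $U$ at that point. BP3$^*$ then raises the resonant rate by factors of 1.9 and 2.0. It does so with smaller $\eps$, smaller $\max(\lambda_S,\lambda_X)$, and smaller values of the normalised rates
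\[
\mu_{3,\SM}=\kappa_3^2\,\BR(h_3\to\SM),\qquad\mu_{a,hh}=\kappa_a^2\,\BR(h_a\to h_1h_1).
\]

\begin{table}[htb]
\centering\small
\begin{tabular}{c|l|cccc|ccc}
$(M_2,M_3)$&point&$\kappa_2$&$\kappa_3$&top eig.&$\max\lambda_{S,X}$&$\mu_{hhh}$&$\mu_{3,\SM}$&$\mu_{3,hh}$\\
{[GeV]}&&&&of $U$&&\multicolumn{3}{c}{$[10^{-3}]$}\\\hline
(259.0, 495.0)&ref.~\cite{Karkout}&0.014&0.185&17.6&2.83&5.9&18.5&8.0\\
&BP3$^*$&0&0.185&17.5&2.42&11.3&17.1&5.7\\\hline
(270.6, 444.7)&ref.~\cite{Karkout}&0.215&0.157&19.6&3.24&3.9&9.9&7.0\\
&BP3$^*$&0&0.145&19.6&2.82&7.7&9.7&3.6
\end{tabular}
\caption{Comparison with the two leading points of \cite{Karkout}. Their angles are $(6.191,0.163,5.691)$ and $(0.268,0.030,0.522)$, and their vevs are $(215.8,180.8)\GeV$ and $(122.4,847.2)\GeV$. The BP3$^*$ points have $w=177.1\GeV$ and $153.8\GeV$. We have not repeated the renormalisation-group test of \cite{Karkout}.}
\label{tab:scan}
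\end{table}

For absolute rates at 13\,TeV, take $(M_2,M_3)=(263,455)\GeV$, $\Lambda=16\pi$ and $\sigma_\SM\simeq6.5\,\text{pb}$ \cite{YR4}. For $\eps=0.239$, BP3$^*$ gives about 230\,fb in $hhh$, 29\,fb in $ZZ$ and 36\,fb in resonant $hh$. For $\eps=0.16$, the three rates are about 100, 13 and 17\,fb. The comparison with the 97\,fb of \cite{Bahl} is only indicative. The mass points need not coincide, and we have not tested BP3$^*$ against the full set of current searches, including the direct $hhh$ limits.

\subsection{Relation to $ZZ$ and $hh$ searches}

The quantity $\mu_{3,\SM}$ is the signal strength constrained by heavy $ZZ$ searches. Put $r=(1+\xi/2)^2\,\Gh/\Gamma_\SM$. For $\kappa_3\neq0$, eq.~(\ref{eq:Gbound}) gives
\begin{equation}\label{eq:ratio}
\frac{\mu_{12}}{\mu_{3,\SM}}=\frac{\Gamma_{3\to12}}{\kappa_3^2\Gamma_\SM}\le\frac{r\,\eps^2}{\kappa_3^2}.
\end{equation}
Branching ratios sum to one, so $\kappa_3^2\ge\mu_{12}+\mu_{3,\SM}+\mu_{3,hh}$. With $\mu_{hhh}\le\mu_{12}$, \emph{every allowed point satisfies}
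\begin{equation}\label{eq:zz1}
\mu_{hhh}\left(\mu_{hhh}+\mu_{3,\SM}+\mu_{3,hh}\right)\le r\,\eps^2\,\mu_{3,\SM}.
\end{equation}
In the TRSM we can instead insert $\eps^2=\kappa_2^2+\kappa_3^2$ and $\mu_{3,\SM}\le\kappa_3^2$ into eq.~(\ref{eq:ratio}). This gives $\mu_{12}\le r(\mu_{3,\SM}+\kappa_2^2)$. Multiplying by $\BR(h_2\to h_1h_1)\le1$, we find
\begin{equation}\label{eq:zz2}
\mu_{hhh}\le r\left(\mu_{3,\SM}+\mu_{2,hh}\right).
\end{equation}

Apart from $\Lambda$, both inequalities contain only masses and measurable rates. For $M_3^2\le\frac{23}2M_2^2$, the ratio of the two sides of each tends to one on BP3$^*$ as $\eps\to0$. The coefficient $\Gh/\Gamma_\SM$ therefore cannot be lowered.

Unitarity thus limits the complementarity noted in \cite{source}. By eq.~(\ref{eq:zz1}), a resonant $hhh$ signal requires
\begin{equation}
\mu_{3,\SM}\ge\frac{\mu_{hhh}^2}{r\eps^2-\mu_{hhh}}.
\end{equation}
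For $(M_2,M_3)=(263,455)\GeV$ and $\eps\le0.239$ one has $r\le2.43$. An $hhh$ rate of 200\,fb at 13\,TeV then implies at least 15\,fb in $h_3\to ZZ$. A measured violation would point beyond perturbative $\mathbb{Z}_2$ singlets, for example to a scenario like that of \cite{RW}.

\section{Conclusion}\label{sec:concl}

We have bounded the doubly resonant $hhh$ rate over the whole unitary parameter space of the TRSM and of its extensions with more $\mathbb{Z}_2$ singlets. For $M_3\le3.39\,M_2$, the bound gives the exact maximum at leading order in the Higgs mixing. That maximum is reached for equal singlet vevs and an intermediate scalar without doublet component. The resulting plane BP3$^*$ gives 1.65--2.2 times the rate of BP3 and nearly twice that of the two best points of \cite{Karkout}, with weaker signals in the conventional resonance channels. We have also derived the minimal $ZZ$ signal that must accompany a given $hhh$ rate, in the form of an inequality that BP3$^*$ saturates at small mixing.

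The proofs apply at tree level and in the narrow-width approximation. They do not include non-resonant diagrams, interference or scalar loop corrections, and the last of these can be sizeable near $\Lambda=16\pi$. At $\eps=0.239$, a gap of 10--12\% remains between BP3$^*$ and the bound, and for $M_3^2>\frac{23}{2}M_2^2$ we have not shown that the bound is sharp. A full simulation of BP3$^*$ and its inclusion in the experimental $hhh$ interpretations are the natural next steps.

\end{document}
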